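\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Valence of the Ball over a Complex Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forn\ae ss and Stout proved that every connected complex $n$-manifold is the image of the polydisc, and of the ball, under a locally biholomorphic map with finite fibers. We ask how small the fibers can be made. We show that for the ball $2n+4\sqrt n+1$ points always suffice, while over a complex torus some fiber must have at least $2n+1$ points. So the best constant for the ball is asymptotic to $2n$. For the polydisc, where Forn\ae ss and Stout gave the bound $(2n+1)4^n+2$, the best constant is exactly $2n+1$.
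\end{abstract}

\maketitle

\section{Introduction}

The valence of a map is the largest number of points in one of its fibers. Let $D$ be the unit ball $\B^n$ or the unit polydisc $\Delta^n$ of $\C^n$, and let $M$ be a connected complex manifold of dimension $n$. (Manifolds are Hausdorff and second countable, but need not be compact.) Set
\begin{equation}
\val(D\to M)=\min_f\ \sup_{y\in M}\ \abs{f^{-1}(y)},
\end{equation}
where $f$ runs over the locally biholomorphic maps of $D$ \emph{onto} $M$, and $\abs{\,\cdot\,}$ is cardinality.

It is not obvious that any such $f$ exists, let alone one with finite fibers. Two classical theorems say that it does.

\vspace{0.5em}\noindent\textbf{Forn\ae ss--Stout \cite{fs77}}. For every $M$,
\begin{equation}\label{old}
\val(\Delta^n\to M)\le (2n+1)4^n+2 .
\end{equation}

\noindent\textbf{Forn\ae ss--Stout \cite{fs82}}. The ball, too, maps onto every $M$ by a locally biholomorphic map with finite fibers.

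\vspace{0.5em}
In \cite{low} L\o w replaced the ball by any bounded domain with $C^2$ boundary, at the price of both finiteness and local injectivity. In one variable the valence of locally univalent maps has been studied closely; see \cite{bl}, \cite{ligocka}, \cite{gs}, and \cite{starkov}, the last of which also treats some domains in $\C^n$. The neighboring problem of counting the holomorphic charts needed to cover a manifold is taken up in \cite{charts}. The two theorems above leave open the size of the best universal constant,
\[
\lambda(D)=\sup_M\ \val(D\to M).
\]
I know of no improvement of (\ref{old}) in print, and of no polynomial bound for $\lambda(\B^n)$.

For the polydisc the answer is the one dimension theory would suggest.

\begin{thm}\label{poly}
$\lambda(\Delta^n)=2n+1$. If $M$ is a complex torus then $\val(D\to M)\ge 2n+1$ for both choices of $D$.
\end{thm}

This is shown in section 3. Most of our work goes into the ball.

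\begin{thm}\label{ball}
Every connected complex $n$-manifold is the image of $\B^n$ under a locally biholomorphic map with at most $2n+4\sqrt n+1$ points in each fiber. Thus
\[
2n+1\le\lambda(\B^n)\le 2n+4\sqrt n+1 ,
\]
and $\lambda(\B^n)/2n\to1$.
\end{thm}

Here is why the second theorem is harder than the first. Both come down to covering $M$, with low multiplicity, by embedded copies of $D$. An open rectangular box in $\C^n$ is a polydisc, by the Riemann mapping theorem, and boxes fit together well. Round balls do not. Even in $\R^{2n}$ the classical covering of Erd\H{o}s and Rogers \cite{er} gives only multiplicity $O(n\log n)$.

So we use balls which are far from round. Most boxes of a fine cover are swallowed by a packing of round balls. Each remaining box is enclosed in a biholomorphic ball consisting of a neighborhood of the box and a very long, thin tail. Holomorphic shears then interleave the tails so that only $O(\sqrt n)$ of them pass through any point.

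Several of the tools are borrowed. Pushing sets out of the way by shears and Runge approximation is a method of Rosay and Rudin \cite{rr}. Covering by $2n+1$ colors of small cubes goes back to Lebesgue, and Rudyak and Schlenk \cite{rs} moved such cubes into Darboux charts. F\"uredi and Kang \cite{fk} used the Lov\'asz local lemma to bound the multiplicity of coverings.

The remaining sections do the following:
\begin{itemize}
\item Section 2 constructs the maps of Theorem \ref{ball}.
\item Section 3 treats the polydisc and gives the lower bound in both theorems.
\item Section 4 discusses the term $4\sqrt n$, which we have not been able to remove.
\end{itemize}

\section{$\val(\B^n\to M)$}

Put $m=2n$ and identify $\C^n$ with $\R^m$. Distances are in the sup norm, except that ``round'' and ``radius'' refer to the Euclidean norm. We write $P^\tau$ for the closed $\tau$-neighborhood of $P$. A \emph{box} is a product of nondegenerate compact intervals. An \emph{$S$-box} is a box with integer vertices and sides at most $S$.

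\begin{defin*}
A \emph{$D$-cell} in $M$ is a set $\phi(\overline D)$, where $\phi$ is holomorphic and injective near $\overline D$. A $\B^n$-cell is simply called a \emph{ball}, and its boundary a \emph{sphere}. A finite family of balls is in \emph{general position} if, at each point, the spheres through that point have independent conormals. In particular at most $m$ spheres pass through a point.
\end{defin*}

The \emph{multiplicity} of a family of sets is the largest number of members with a common point. We need three lemmas. The first turns covers into maps, and holds for both choices of $D$.

\begin{lemma}\label{spread}
Suppose the interiors of a locally finite family of $D$-cells cover $M$, the family has multiplicity at most $k$, and no two of the cells cover $M$. Then $\val(D\to M)\le k$.
\end{lemma}

The second fills a hole with boxes.

\begin{lemma}\label{boxes}
Let $\mathcal B$ be a finite family of balls in $M$ in general position. Let $H$ be a compact subset of a chart, disjoint from the interiors of these balls. There is an $S$ so that the following holds once the coordinates are multiplied by any sufficiently large factor. $H$ is covered by a finite family $\mathcal P$ of $S$-boxes, each meeting $H$, and a point which lies in some $P^1$, $P\in\mathcal P$, lies in at most $m+1$ members of $\mathcal B\cup\{P^1:P\in\mathcal P\}$.
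\end{lemma}

The third trades boxes for balls.

\begin{lemma}\label{tails}
Let $2\le q\le n$ and $p=n-q$. Given $S$, one can assign to every $S$-box $P$ a ball $B_P\subset\C^n$ so that $P\subset\inte B_P$, the diameters of the $B_P$ are bounded, and for each $x\in\C^n$ the set
\[
\{B_P:\ x\in B_P\setminus P^1\}
\]
consists of at most $1+2q+2p/q$ balls. (Different boxes may be assigned the same ball.)
\end{lemma}

Let us first see that these give the upper bound.

\begin{proof}[Proof of Theorem \ref{ball}]
The lower bound and the case $n=1$ belong to Theorem \ref{poly}. Let $n\ge2$, $q=\lceil\sqrt n\,\rceil$, $p=n-q$, and
\[
\kappa=(m+1)+\Big(1+2q+\frac{2p}{q}\Big)=2n+4\sqrt n+\frac{2(q-\sqrt n)^2}{q}<2n+4\sqrt n+1 .
\]
Take a locally finite cover of $M$ by charts $U_1,U_2,\dots$, no two of which cover $M$, and compact sets $K_i\subset U_i$ which still cover. Suppose $\mathcal B$ is a finite family of balls in general position, of multiplicity at most $\kappa$, whose interiors cover $K_1\cup\dots\cup K_{i-1}$. (Initially $\mathcal B$ is empty.)

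Let $H$ be the part of $K_i$ outside these interiors. A point of $H$ lies in at most $m$ balls of $\mathcal B$, by general position. Since balls are closed, the same is true throughout some neighborhood $V\subset U_i$ of $H$. Take $S$ from Lemma \ref{boxes} and then the balls $B_P$ from Lemma \ref{tails}. If the coordinates are multiplied by a large enough factor, all the $B_P$, $P\in\mathcal P$, lie in $V$. Add them to $\mathcal B$.

Every point of $V$, whether or not it lies in some $P^1$, lies in at most $m+1$ of the old balls and the sets $P^1$. By Lemma \ref{tails} the enlarged family has multiplicity at most $\kappa$. Now replace the new balls $\phi(\overline{\B}{}^n)$, one at a time, by $\phi(r\overline{\B}{}^n)$ with $r$ slightly less than $1$. Their interiors still cover $H$, and by Sard's theorem almost every $r$ preserves general position.

This completes the inductive step. The union of all the stages is locally finite, and Lemma \ref{spread} applies to it.
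\end{proof}

\begin{proof}[Proof of Lemma \ref{tails}]
Write points as $x=(z,w)\in\C^p\times\C^q$, with $w=(w_1,w')$ and $w'=(w_2,\dots,w_q)$. Write boxes as $P=P_z\times P_w$. Fix an integer $K>\sqrt m\,(S+2)$ and let $L=K\Z^m$. Call an $S$-box a \emph{type} if its lowest vertex lies in $[0,K)^m$. There are finitely many types, say $\nu$, and every $S$-box is uniquely $P+a$ with $P$ a type and $a\in L$.

Round balls take care of all but a sparse set of boxes.

\begin{claim}\label{bulk}
There is $c\in(0,\frac12)$, depending only on $n$, and there are arbitrarily large integers $k$ with the following property. There is a $kL$-periodic family of disjoint round balls so that, for each type $P$, the set
\[
A_P=\{a\in L:\ P+a\text{ is not contained in the interior of one of these balls}\}
\]
has density at most $k^{-c}$ in $L$.
\end{claim}

Fix an integer $b>16\sqrt m$ and let $k=b^s$. Subdivide $[0,kK]^m$ repeatedly into $b^m$ equal cubes. Go through the cubes of side $r=kK,\ kK/b,\dots,\ bK$, larger ones first. In each, select the concentric round ball of radius $r/4$, unless it meets a ball selected earlier. Extend the result periodically.

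In every cube of side $r$, the concentric ball meets a selected ball of radius at least $r/4$, possibly itself. So the cube contains an open round ball of radius $r/8$ lying inside a selected ball. Consider a subcube of side $r/b$ containing its center. This subcube and all its neighbors lie in the open ball, because $2\sqrt m\,r/b<r/8$. If $a+[0,K]^m$ lies in such a subcube then $a\notin A_P$, since $P\subset[0,2K]^m$. Hence $A_P$ has density at most $(1-b^{-m})^s$, which has the form $k^{-c}$. This proves Claim \ref{bulk}.

Next we spread a sparse set out. Let $v$ stand for either $w_1$ or $w'$. A \emph{slide} is a bijection of $L$ of the form
\[
\Psi(a)=a+u(a_v),
\]
where $a_v$ is the $v$-component of $a$, and $u$ is a periodic function with values in $L$ and zero $v$-component. Two points of $L$ are \emph{$C$-close} if they have the same $z$-component and their $w$-components differ by at most $CK$.

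\begin{claim}\label{slides}
Let $t>m/c$ be an integer. For each positive integer $C$ and all sufficiently large $k$, any $kL$-periodic set $A\subset L$ of density at most $k^{-c}$ is carried by a composition of three slides to a union of $t^2$ sets, none containing two distinct $C$-close points.
\end{claim}

Work in $L/kL$, which has $k^m$ points. In each slide the values of $u$ are chosen independently and uniformly at random in the indicated directions, and we fix a good outcome before going on. We use Hoeffding's inequality \cite{hoeffding}: an average of at least $k^2$ independent $[0,1]$-valued variables exceeds its mean by $k^{-c}$ with probability at most $\exp(-2k^{2-2c})\le e^{-2k}$.

First move $w_1$ by a function of $w'$. The density of the new set in a slice $\{w_1=\text{const}\}$ is an average, over $w'$, of independent variables, and its mean is at most $k^{-c}$. So we may arrange that all these slices have density at most $2k^{-c}$.

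Second, move $(z,w')$ by a function of $w_1$. Call a set $\{(z,w')=\text{const}\}$ a \emph{line}. The $k^2$ points of a line belong to the new set independently, each with probability at most $2k^{-c}$. So with high probability every line has density at most $3k^{-c}$. Also, the probability that some $(2C+1)\times(2C+1)$ square in some line receives $t$ or more points is at most
\[
k^m\big(2(2C+1)^2k^{-c}\big)^t ,
\]
which tends to $0$. So we may arrange that every such square has fewer than $t$ points.

Third, move $w_1$ by a function of $w'$ once more. The points $C$-close to a given point form $(2C+1)^{2q-2}$ squares, in lines with different $w'$. These squares meet the new set independently, each with probability at most $3(2C+1)^2k^{-c}$. By the same union bound we may arrange that fewer than $t$ of them do, for every given point. Now every point is $C$-close to fewer than $t^2$ points of the set, and a greedy coloring finishes the proof of Claim \ref{slides}.

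Fix $t$, depending only on $n$, and put $N=\nu\,t^2\,4^{3q}$. It is essential that $N$ is known before $C$ and $k$ are. The remaining boxes will be sorted into $N$ classes, and each class will keep its tails near walls of its own. For each \emph{label} $\alpha\in\{1,\dots,N\}$ choose numbers
\[
\tau_\alpha,\ \sigma_{\alpha1},\dots,\sigma_{\alpha q}\in(\tfrac14,\tfrac12),
\]
all $N(q+1)$ of them different. Choose $0<\eta<1/100$ so that the $8\eta$-neighborhoods of the $N(q+1)$ sets $\Z\pm\tau_\alpha$, $\Z\pm\sigma_{\alpha i}$ are pairwise disjoint.

Given a type $P$ and a label $\alpha$, abbreviate $\tau=\tau_\alpha$ and $\sigma_i=\sigma_{\alpha i}$. For $0<\eps\le8\eta$ define:
\begin{itemize}
\item $\Gamma(\eps)$ is the set of $w$ at distance at least $\eps$ from every real hyperplane spanned by a face of one of the boxes $P_w^\tau+a_w$, $a\in L$.
\item $T(\eps)$ is the set of $z$ so that, for \emph{each} $i=1,\dots,q$, some real coordinate of $z$ is within $\eps$ of $\Z\pm\sigma_i$.
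\end{itemize}
Both sets are invariant under lattice translations. The boxes $P_w^{\tau-\eps}+a_w$ are among the components of $\Gamma(\eps)$. If $p=0$ then $T(\eps)$ is empty.

\begin{defin*}
A ball $B$ is \emph{$\eps$-adapted} to $(P+a,\alpha)$ if
\begin{itemize}
\item[(a)] $(P+a)^{1/8-\eps}\subset B$, and
\item[(b)] every $(z,w)\in B$ with $w\in\Gamma(\eps)$ and $z\notin T(\eps)$ lies in $(P_z^{1/2+\eps}\times P_w^\tau)+a$.
\end{itemize}
\end{defin*}

The next two claims use Runge approximation in the following form. Let $G$ be obtained from a complex Euclidean space by deleting a locally finite family of open slabs perpendicular to the real coordinate axes. The part of $G$ in a closed cube is a product of planar sets, each a finite disjoint union of rectangles, and so is polynomially convex. By the Oka--Weil theorem, locally constant functions on it are uniform limits of polynomials.

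\begin{claim}\label{model}
For each type $P$ and label $\alpha$ there is a ball which is $\eta$-adapted to $(P,\alpha)$ and whose projection to $\C^p$ has diameter less than $K$.
\end{claim}

Let $\omega=(\omega_1,\dots,\omega_q)$ be a vertex of $P_w^\tau$, and let $\theta=\eta/4q$. Suppose $v$ is a group of complex coordinates not including $w_i$, $G$ is a set as above in $v$-space, and $\Omega$ is a bounded component of $G$. To \emph{squeeze $w_i$ along $(G,\Omega)$} is to apply the automorphism of $\C^n$ which changes only $w_i$, by
\begin{equation}
w_i\mapsto\omega_i+e^{h(v)}(w_i-\omega_i).
\end{equation}
Here $h$ is a polynomial which, within a large cube, is close to $0$ on $\Omega$ and close to a very negative constant on $G\setminus\Omega$. We choose it so that two things hold on a bounded set containing $P^1$ and the ball constructed so far. Points with $v\in\Omega$ are moved less than $\theta$ by the map and by its inverse. Points with $v\in G\setminus\Omega$ are sent to points with $w_i$ within $\theta$ of $\omega_i$.

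Start from a round ball containing $P^1$, of diameter less than $K$, and make three modifications. None of them changes $z$.

(1) If $p>0$ then, for $i=1,\dots,q$, squeeze $w_i$ with $v=z$. Here $G$ is the set of $z$ at distance at least $\eta$ from the hyperplanes spanned by the faces of $P_z^{\sigma_i}$, and $\Omega=P_z^{\sigma_i-\eta}$. If $z\notin P_z^{1/2}\cup T(\eta)$, then $z\in G\setminus\Omega$ for some $i$, and $w_i$ ends up within $\theta$ of $\omega_i$. So on the resulting ball
\begin{equation}\label{first}
w\in\Gamma(\eta/4)\ \Longrightarrow\ z\in P_z^{1/2}\cup T(\eta).
\end{equation}
If $p=0$ this holds trivially.

(2) Squeeze $w_2$ with $v=w_1$, where $G$ and $\Omega$ are the projections of $\Gamma(\eta/4)$ and $P_w^{\tau-\eta/4}$. A point of the new ball with $w\in\Gamma(\eta/2)$ does not have $w_2$ within $\theta$ of $\omega_2$, so it has $w_1\in\Omega$. It was therefore moved less than $\theta$, and came from a point with $w\in\Gamma(\eta/4)$.

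(3) Squeeze $w_1$ with $v=w'$, where $G$ and $\Omega$ are the projections of the same two sets to $w'$-space. For the same reason, a point of the new ball with $w\in\Gamma(\eta)$ has $w'\in\Omega$, and was moved less than $\theta$ from a point with $w\in\Gamma(\eta/2)$.

So a point of the final ball with $w\in\Gamma(\eta)$ has $w\in P_w^\tau$ and, by (\ref{first}), $z\in P_z^{1/2}\cup T(\eta)$. This gives (b). Every point of $P^{3/16}$ has $v\in\Omega$ in each of the squeezes, and $(q+2)\theta<1/16$. So the inverse of the composition takes $P^{1/8}$ into $P^{3/16}$, which lies in the round ball. This gives (a), and Claim \ref{model}.

Fix a type $P$. Say that $A\subset L$ is \emph{$\eps$-good} if for every label $\alpha$ there are pairwise disjoint balls $B_a$, $a\in A$, of bounded diameter, with $B_a$ $\eps$-adapted to $(P+a,\alpha)$. We now show that slides can be undone holomorphically.

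\begin{claim}\label{shear}
Let $\Psi$ be a slide and $\eps\le4\eta$. If $\Psi(A)$ is $\eps$-good, then $A$ is a union of $4^q$ sets which are $2\eps$-good.
\end{claim}

Let $\Psi(a)=a+u(a_v)$, and let $d\le2q$ be the real dimension of $v$-space. Choose $R$ so that, for all labels, the ball $B_{\Psi(a)}$ lies within $R$ of $\Psi(a)$. Let $\Lambda>4R+4$ be a multiple of $K$ and of the period of $u$. For $\xi\in\{0,\Lambda/2\}^d$, the \emph{$\xi$-blocks} are the disjoint cubes making up $\xi+\Lambda\Z^d+[1,\Lambda-1]^d$. The $R$-neighborhood of any $a_v$ lies in a $\xi$-block for some $\xi$. Sort $A$ into $2^d$ parts accordingly, and fix one part and one label.

Let $G$ be the projection of $\Gamma(\eps)$ to $v$-space. Define a locally constant function $\bar u:G\to L$ to be $u(a_v)$ on the projection of $P_w^{\tau-\eps}+a_w$, for each $a\in L$, and $0$ on the other components. On one block, approximate $\bar u$ to within $\eps$ by a polynomial map $g$ with zero $v$-component. Extend $g$ periodically to disjoint neighborhoods of all the blocks. Over these neighborhoods
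\[
\Phi(x)=x-g(v)
\]
is holomorphic and injective, and it moves points a bounded distance. So the balls $\Phi(B_{\Psi(a)})$ are disjoint and of bounded diameter. We check that they are $2\eps$-adapted.

Let $y\in(P+a)^{1/8-2\eps}$. Its $v$-component lies in the block of $a_v$, and $\bar u(v)=u(a_v)$. So $\Phi^{-1}(y)$ is within $\eps$ of $y+u(a_v)$, and lies in $(P+\Psi(a))^{1/8-\eps}$. This is (a).

Let $y=\Phi(x)$ with $x\in B_{\Psi(a)}$, and suppose $y_w\in\Gamma(2\eps)$ and $y_z\notin T(2\eps)$. Then $v\in G$, so $x$ is within $\eps$ of $y+\bar u(v)$. Since $\bar u(v)\in L$, we get $x_w\in\Gamma(\eps)$ and $x_z\notin T(\eps)$. By (b) for $B_{\Psi(a)}$, and because $x_w\in\Gamma(\eps)$,
\[
x\in(P_z^{1/2+\eps}\times P_w^{\tau-\eps})+\Psi(a).
\]
Hence $\bar u(v)=u(a_v)$, and $y\in(P_z^{1/2+2\eps}\times P_w^\tau)+a$. This is (b), and Claim \ref{shear} is proved.

It remains to assemble the pieces. Choose $C$ so that $CK$ exceeds the diameters of the finitely many balls from Claim \ref{model}. Translating these balls shows that any subset of $L$ without two distinct $C$-close points is $\eta$-good. Now take $k$ as in Claim \ref{bulk}, large enough for Claim \ref{slides}. By Claim \ref{slides} and three applications of Claim \ref{shear}, each $A_P$ is partitioned into at most $t^24^{3q}$ sets which are $8\eta$-good. Over all types there are at most $N$ such sets. Give them distinct labels, and use for each set the balls belonging to its label. To a box $P+a$ with $a\notin A_P$ assign the round ball containing it.

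A point $x=(z,w)$ lies in at most one round ball, and in at most one ball of each label. Suppose it lies in a ball of label $\alpha$, but not in the $1$-neighborhood of the corresponding box. By (b), either $w\notin\Gamma(8\eta)$ or $z\in T(8\eta)$. In the first case one of the $2q$ real coordinates of $w$ is within $8\eta$ of $\Z\pm\tau_\alpha$, and this can happen for at most $2q$ labels. The second case uses $q$ different real coordinates of $z$, and different labels use different coordinates, so it can happen for at most $2p/q$ labels. The total is $1+2q+2p/q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{boxes}]
Cover $H$ by finitely many smooth charts, in each of which the spheres of $\mathcal B$ that appear are distinct coordinate hyperplanes. Multiply all coordinates by a large factor. The changes of coordinates remain uniformly bi-Lipschitz near $H$, so there is a constant $C_1$, independent of the factor, for which:
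\begin{itemize}
\item No point of $H$ is within distance $2$ of $m+1$ spheres.
\item For $0\le r\le m$ and $0<s\le1$, the points of $H$ in a unit cube which are within $2s$ of at least $r$ spheres can be covered by $C_1s^{r-m}$ cubes of side $s$.
\end{itemize}

We will use a random tiling of $\R^m$ by boxes. For $a\in\Z^m$ let $Q_a=a+t_a+[-1,1]^m$, with the $t_a$ independent and uniform in $[0,1]^m$. These cubes cover $\R^m$. Enumerate $\Z^m$. Cut $Q_a$ along the hyperplanes spanned by the faces of all $Q_b$ with $\abs{b-a}\le3$, and keep the pieces not contained in an earlier $Q_b$. The tiles have sides at most $2$. Near any point the tiling depends on boundedly many nearby $t_a$. The union of the boundaries of the tiles meets a given cube of side $\rho$ with probability at most $C_2\rho$, where $C_2$ depends only on $m$.

Let $1=s_0>s_1>\dots>s_{m+1}=\delta$, to be chosen shortly. For $0\le j\le m$ let $\mathcal T_j$ be an independent copy of the tiling, scaled by $s_j$, and let $Z_j$ be the union of the boundaries of its tiles. Call $x\in H$ \emph{bad of order $j$}, where $0\le j\le m+1$, if it is within $2s_j$ of at least $m+1-j$ spheres and within $\delta$ of each of $Z_0,\dots,Z_{j-1}$.

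No point is bad of order $0$. For $j\ge1$, a given unit cube contains a bad point of order $j$ with probability at most
\begin{equation}
C_1\,s_j^{1-j}\prod_{i<j}\frac{3C_2\,s_j}{s_i}=\frac{C_1(3C_2)^j\,s_j}{s_0s_1\cdots s_{j-1}} .
\end{equation}
Choosing $s_1,s_2,\dots$ in turn, we can make all these probabilities as small as we like.

For each of the finitely many unit lattice cubes meeting $H$, consider the event that it contains a bad point. Each event is independent of the collection of all but at most $d$ of the others, where $d$ depends only on $m$. The Lov\'asz local lemma \cite{el} says that such events can all be avoided if each has probability at most $1/4d$. So we may fix the $s_j$, independently of the large factor, so that there are tilings with no bad points.

For $x\in H$ let $j$ be the least index with $\operatorname{dist}(x,Z_j)>\delta$. There is one, since $x$ is not bad of order $m+1$. Select the tile of $\mathcal T_j$ containing $x$, and say that it has color $j$. Since $x$ is not bad of order $j$, this tile meets at most $m-j$ spheres. It is connected, and $x$ is interior to no ball, so it meets at most $m-j$ balls of $\mathcal B$.

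Suppose $y$ is interior to some selected tiles, the largest of whose colors is $j$. Then $y$ is interior to at most $j+1$ selected tiles and lies in at most $m-j$ balls, which makes at most $m+1$ in all.

Finally, multiply the coordinates by $3/\delta$. In each selected tile take the largest box $P$ with integer vertices so that $P^1$ lies in the interior of the tile. It contains every point of the tile at distance more than $3$ from the boundary. So these boxes cover $H$, each meets $H$, and the lemma holds with $S=6/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
We separate the cells by passing to a Riemann domain over $M$, and then string them together. Stringing cells along arcs is the method of \cite{fs77} and \cite{fs82}. For finitely many balls the next claim is essentially \cite[Lemma 6.2]{charts}. We give a proof, since we need the approximation statement.

\begin{claim}\label{join}
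Let $\phi_0(\overline D)$ and $\phi_1(\overline D)$ be disjoint cells in a connected complex $n$-manifold $X$, and let $Y\subset D$ be compact. There is a cell $\phi(\overline D)$ in $X$ whose interior contains $\phi_0(Y)\cup\phi_1(Y)$, with $\phi$ as close as desired to $\phi_0$ on $Y$.
\end{claim}

Let $e=(1,0,\dots,0)$, and let $E$ be the dumbbell $\overline D\cup[e,2e]\cup(\overline D+3e)$. Map it to $X$ by $\phi_0$ near $\overline D$, by $\phi_1(\,\cdot-3e)$ near $\overline D+3e$, and by a smoothly embedded arc in the complement of the cells along the segment. Complete the tangent vector of the arc to a complex frame which agrees near the ends with the differentials of these two maps. Then extend the map smoothly to a thin strip around the segment in $\R^n$, with the frame as its derivative along the segment.

We use the Mergelyan theorem for maps to complex manifolds (\cite[Theorem 3.2]{forstneric}; see also \cite[\S\S6--7]{ffw}). Suppose $K_0$ and $K_0\cup\Sigma$ are holomorphically convex compact sets, where $\Sigma$ is a smooth totally real submanifold, possibly with boundary. Then a map which is holomorphic near $K_0$ and smooth on $\Sigma$ can be approximated, uniformly on $K_0$ and in $C^1$ on $\Sigma$, by maps holomorphic near $K_0\cup\Sigma$.

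Take for $K_0$ slightly dilated copies of the two ends of $E$, and for $\Sigma$ the strip. Being a union of two disjoint convex bodies, $K_0$ is polynomially convex. So is $K_0\cup\Sigma$, because a polynomially convex set invariant under conjugation stays polynomially convex when a compact subset of $\R^n$ is added \cite[Theorem 2]{sc}. Derivatives along $\R^n$ determine the complex differential. So a close approximant $F$ is injective on $E$ with invertible differential there, and hence embeds a neighborhood $V$ of $E$.

It now suffices to embed $D$ in $V$ by a map which is close to the identity on a given compact subset of $D$, and whose image contains given compact subsets of $D$ and $D+3e$. Composing with $F$ and restricting to $r\overline D$, with $r$ near $1$, then gives $\phi$.

Let $\Omega_\delta\subset\C$ be the open Euclidean $\delta$-neighborhood of $\overline\Delta\cup[1,2]\cup(\overline\Delta+3)$. Let $f_\delta:\Delta\to\Omega_\delta$ be the Riemann map with $f_\delta(0)=0$ and $f_\delta'(0)>0$. By Carath\'eodory's kernel theorem $f_\delta$ tends to the identity as $\delta\to0$.

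For the ball use the Roper--Suffridge extension \cite{ropers},
\[
(\zeta,\zeta')\mapsto\big(f_\delta(\zeta),\ f_\delta'(\zeta)^{1/2}\zeta'\big),\qquad \zeta'\in\C^{n-1}.
\]
Its image is $\{(x,y):x\in\Omega_\delta,\ \sum\abs{y_i}^2<\rho_\delta(x)\}$, where $\rho_\delta(x)$ is the conformal radius of $\Omega_\delta$ at $x$. By monotonicity of the conformal radius, the image contains $D$ and $D+3e$. On compact subsets of either disc, $\rho_\delta$ converges to the conformal radius of that disc. Elsewhere it is small, by Koebe's bound $\rho_\delta(x)\le4\operatorname{dist}_{\mathrm{Eucl}}(x,\de\Omega_\delta)$. So the image lies in $V$ for small $\delta$.

For the polydisc use $(\zeta,\zeta')\mapsto(f_\delta(\zeta),e^{h(f_\delta(\zeta))}\zeta')$. Here $h$ is a polynomial, chosen before $\delta$ by Mergelyan's theorem. It approximates a continuous function which is $0$ on the two closed discs, nonpositive on $[1,2]$, and very negative there except close to the endpoints. This proves Claim \ref{join}.

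Now let $\{B_i\}$ be the given cells. Discard repetitions, and any cell contained in another. Choose compact sets $K_i\subset\inte B_i$ which cover $M$. Choose also connected open sets $U_i\supset B_i$ forming a locally finite family of multiplicity at most $k$.

Suppose $B_i$ meets $B_j$, $i\ne j$. The connected sets $B_j$ and $M\setminus B_j$ each meet both $B_i$ and its complement, so each meets $\de B_i$. As $\de B_i$ is connected, some point of $\de B_i\cap B_j$ is a limit of points of $\de B_i\setminus B_j$. It follows that $(U_i\cap U_j)\setminus(B_i\cup B_j)$ is nonempty. Choose in it a small closed disc of real codimension one, with different pairs getting disjoint discs.

In the disjoint union of the $U_i$, delete the rim of this disc from the sheets $U_i$ and $U_j$, slit both sheets along the disc, and reglue them crosswise. Doing so for all intersecting pairs gives a connected complex manifold $X$. It has a locally biholomorphic projection $\pi:X\to M$ of valence at most $k$, and the $B_i$ form a locally finite family of \emph{disjoint} cells in $X$. Deleting any of these cells leaves $X$ connected, since each has a connected collar.

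Let $\psi_1$ parametrize $B_1$. Applying Claim \ref{join} in $X\setminus\bigcup_{j>i}B_j$, we find successively cells $\psi_i(\overline D)$ which miss $B_j$ for $j>i$ and contain $K_1,\dots,K_i$ in their interiors. If there are finitely many cells, let $\psi$ be the last map. Otherwise choose, as we go, numbers $r_i<r_i'<1$ increasing to $1$, with $K_1\cup\dots\cup K_i\subset\psi_i(r_iD)$. Keep all later maps so close to $\psi_i$ on $r_i'\overline D$ that the sequence converges to a map $\psi$ which is injective on $r_iD$ and has $K_1,\dots,K_i$ in its image. In either case $\psi:D\to X$ is an injective holomorphic map whose image contains every $K_i$. Then $\pi\circ\psi$ is the required map.
\end{proof}

\section{$\val(\Delta^n\to M)$}

We turn to Theorem \ref{poly}, beginning with the upper bound. No tails are needed now, and the usual general position argument of dimension theory is enough.

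Take a locally finite atlas of relatively compact charts $z_\alpha:W_\alpha\to\C^n$, $\alpha=1,2,\dots$, no two of which cover $M$. Arrange that $z_\alpha(W_\alpha)\supset[-2,2]^m$ and that the sets $K_\alpha=z_\alpha^{-1}([-\frac12,\frac12]^m)$ cover $M$. For $0\le j\le m$ choose vectors $t_{j\alpha}\in(0,\frac12)^m$ independently and uniformly at random, and put
\[
Q_{j\alpha}=z_\alpha^{-1}\big([-1,1]^m+t_{j\alpha}\big),\qquad G_{j\alpha}=\inte Q_{j\alpha}\setminus\bigcup_{\beta<\alpha}Q_{j\beta}.
\]
Let $\mathcal Q_j$ consist, for all $\alpha$, of the maximal open dyadic cubes in the coordinates $z_\alpha-t_{j\alpha}$ which are contained in $G_{j\alpha}$. The members of $\mathcal Q_j$ are disjoint. If $x$ lies in none of them, then for some $\alpha$ a real coordinate of $z_\alpha(x)-t_{j\alpha}$ is a dyadic rational.

Suppose some point is missed by all $m+1$ families. Then an $(m+1)$-tuple of coordinates of the $t_{j\alpha}$, one for each $j$, lies in the image of one of countably many smooth maps from an open subset of $M$ to $\R^{m+1}$. These images have measure zero. So almost surely the families $\mathcal Q_j$ together cover $M$, with multiplicity at most $m+1$.

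Cover each $K_\alpha$ by finitely many of these cubes which meet it. An open cube is a product of $n$ squares, hence biholomorphic to $\Delta^n$. So we may shrink the chosen cubes to a locally finite family of $\Delta^n$-cells whose interiors still cover. Lemma \ref{spread} gives $\val(\Delta^n\to M)\le2n+1$.

The lower bound is purely topological. It is the cup product argument of Lusternik and Schnirelmann, combined with the transfer. The same combination bounds the distributional category of \cite{dj} and \cite{kw}, and the degree of a branched cover in \cite{be}.

\begin{lemma}\label{cup}
Let $M$ be compact, and let $f:D\to M$ be a surjective local homeomorphism of valence at most $k$. Then every product of $k$ classes of positive degree in $H^\ast(M;\Q)$ vanishes.
\end{lemma}

\begin{proof}
Choose a continuous $\chi\ge0$ on $D$, with compact support, which is positive somewhere on each fiber. List its values on $f^{-1}(y)$ in decreasing order, padding with zeros:
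\[
\chi_1(y)\ge\dots\ge\chi_k(y)\ge\chi_{k+1}(y)=0 .
\]
The points of $f^{-1}(y)$ have disjoint neighborhoods on which $f$ is a homeomorphism. By compactness, nearby fibers meet the support of $\chi$ only within these neighborhoods. So the $\chi_j$ are continuous, and since $\chi_1>0$ the open sets $V_j=\{\chi_j>\chi_{j+1}\}$, $1\le j\le k$, cover $M$.

Over $V_j$, the $j$ points of each fiber at which $\chi$ is largest form a $j$-sheeted covering space $\widetilde V_j\subset D$. A class of positive degree on $M$ pulls back to zero on the contractible $D$, and so on $\widetilde V_j$. By the transfer it vanishes on $V_j$, and therefore comes from $H^\ast(M,V_j;\Q)$. A product of $k$ such classes then comes from
\[
H^\ast(M,V_1\cup\dots\cup V_k;\Q)=0. \qedhere
\]
\end{proof}

On a complex torus of dimension $n$ there are $2n$ classes of degree one with nonzero product. So $\val(D\to M)\ge2n+1$, and both theorems are proved.
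\qed

\section{Thoughts on the Error Term}

Theorem \ref{ball} determines $\lambda(\B^n)$ to first order. For $n\ge2$ it does not decide whether $\lambda(\B^n)=2n+1$, and I do not know the answer.

The loss occurs entirely in Lemma \ref{tails}, where it has three sources. The packing by round balls costs one sheet. The long parts of the tails lie along walls in $2q$ real coordinates, and cost $2q$ sheets. The parts lying over $T(\eps)$ are near a set of real codimension $q$, and cost $2p/q$. Balancing the last two produces the square root. These extra sheets matter only near points where the cover of Lemma \ref{boxes} already has multiplicity close to $2n+1$, so one could hope to steer the tails around such points. The difficulty is that our shears require the walls to be flat over distances much larger than the boxes.

One may also ask for $\val(D\to M)$ one manifold at a time. If $M$ is compact K\"ahler, Lemma \ref{cup} applied to the K\"ahler class gives
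\[
n+1\le\val(\Delta^n\to M)\le2n+1,
\]
and tori sit at the upper end. It would be interesting to know whether, for $n\ge2$, the simply connected ones all sit at the lower end.

\end{document}
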